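# Universal Purification of Monitored Free Fermions at Arbitrary Measurement Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Born-rule purification of $N$ free fermions subject to Haar-random Gaussian unitaries and measurements of any strength, including projective ones. An exact formula gives all moments of the density-matrix spectrum at finite size and depth. For $N\to\infty$ we prove that the measurement protocol enters through one explicit scaled time $\tau$. The limiting spectrum is that of a Gaussian random matrix added to an equally spaced ladder with one vacancy. We obtain the mean Rényi entropies in closed form for every $\tau$. At short times they contain a universal constant, and at long times they decay at one quarter of the Lyapunov rate. We also prove that the short-time entropy fluctuations are Gaussian with a universal variance, which had only been observed numerically for projective measurements. The limit theorems cover complex and Majorana fermions.

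*Introduction.*—A monitored system loses entropy as the measurement record reveals its state. For generic interacting dynamics and for Clifford circuits, universal scaling functions describe this process [1–4]. Free fermions purify on a different scale. About $N^2$ single-mode measurements are needed under random Gaussian unitaries [5], and extended systems have been studied by sigma models and numerics [6,7].

Xiao, Ohtsuki, and Kawabata [8] derived Fokker-Planck equations for the free-fermion spectrum under infinitesimal measurements and solved them in classes A and D. They found the leading short-time entropy and, within a harmonic approximation, a universal entropy variance. Their simulations indicated the same variance for projective measurements, to which the equations do not apply. Products of projections and Haar matrices have also been analyzed [9], but for the global density and without the many-body Born weight. To our knowledge, universality beyond infinitesimal measurements has not been proved, and the entropy between the short- and long-time regimes has not been computed.

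In this Letter, we settle both questions for Born measurements in classes A and D. We use the spherical-function approach to random matrix products [10–12]. The new ingredient is that the Born weight is a mixture of spherical functions, for which conservation of probability fixes the form of the scaling limit. Proofs are in the Supplemental Material.

*Monitored dynamics.*—We start $N$ complex fermions in the maximally mixed state. Each of $t$ layers applies an independent Gaussian unitary with a Haar-random ${\rm U}(N)$ single-particle matrix. It then measures $\sigma_i=2n_i-1$ with the Kraus operators

$$\mathcal M_s=\prod_{i=1}^N\Big(\frac{1+m_i\sigma_i}{2}\Big)^{1/2},\qquad m_i=s_ig_i,\quad s_i=\pm1. \tag{1}$$

Outcomes follow Born's rule. The strengths $g_i\in[0,1]$ may depend on the mode and the layer, and $g_i=1$ is projective.

The state stays Gaussian, with natural occupations $1/(1+e^{-y_i})$. In the notation of Ref. [8], $y_i=2z_i$. The Rényi entropies of order $\alpha>0$ are $S_\alpha=\sum_if_\alpha(y_i)$, where

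$$f_\alpha(y)=\frac{\ln(1+e^{\alpha y})-\alpha\ln(1+e^{y})}{1-\alpha},$$

and $\alpha=1$ is defined by continuity. We set

$$v=\frac1N\sum_ig_i^2,\qquad \kappa=\frac{4v}{N(1-v)},\qquad \tau_N=\sum_{\rm layers}\kappa. \tag{2}$$

For the limit theorems we assume only that $v\le v_*$ in every layer, with $v_*<1$ fixed. A layer with $v=1$ would purify the state at once.

One projective measurement per layer gives $\tau_N\simeq4t/N^2$. Projective measurement of a fraction $v$ of the modes gives $\tau_N=4vt/[N(1-v)]$. Continuous monitoring at rate $\gamma$ gives $\tau_N\simeq4\gamma t/N$.

*Exact solution.*—Let $\Delta$ be the Vandermonde determinant, and define

$$\varphi_\ell(x)\propto\frac{\det[x_i^{\ell_j}]}{\Delta(x)\Delta(\ell)},\qquad \varphi_\ell(1,\dots,1)=1 .$$

For particle number $k$, put $h=N-k$ and $\mathcal L_k=\{-h,\dots,k\}\setminus\{0\}$. Take the exponents $\ell_a=h+a$ for $a\in\mathcal L_k$. For a shift $u=(u_a)$ of these exponents, define

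$$R_k(u)=\frac{\Delta(\ell+u)}{\Delta(\ell)},\qquad \Lambda_k(u)=2^{-N}\sum_s\varphi_{\ell+u}(x)\prod_i(1-m_i),\qquad x_i=\frac{1+m_i}{1-m_i}.$$

**Theorem 1.** *For any $N$ and $t$, strengths $g_i<1$, and complex $p_1,\dots,p_r$,*

$$\Big\langle\prod_{b=1}^r\sum_ie^{p_by_i}\Big\rangle=\sum_{k=0}^N2^{-N}\binom Nk\sum_{a_1,\dots,a_r\in\mathcal L_k}R_k(u)\prod_{\rm layers}\Lambda_k(u), \tag{3}$$

*where $u=\sum_bp_be_{a_b}$ and the $e_a$ are unit vectors.*

Projective measurements follow as a limit. For $n$ modes measured projectively,

$$\Lambda_k(u)=\sum_{n_0+n_1=n}\frac{\binom h{n_0}\binom k{n_1}}{\binom Nn}\prod_{a:\,u_a\ne0}\frac{(h+a)_{n_0}(k-a)_{n_1}}{(h+a+u_a)_{n_0}(k-a-u_a)_{n_1}}. \tag{4}$$

Here $(x)_n$ is the falling factorial, and each nonzero shift satisfies $0<-{\rm sgn}(a)\,{\rm Re}\,u_a\le\frac12$.

*Universal spectrum.*—Consider the matrix

$$Y=\tau L+\sqrt\tau\,(H+\xi),\qquad L={\rm diag}(\pm1,\pm2,\dots,\pm n). \tag{5}$$

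Here $H$ is a GUE matrix with entries of unit variance, and $\xi$ is an independent standard normal scalar.

**Theorem 2.** *Let $N\to\infty$ with $\tau_N\to\tau\in(0,\infty)$. For continuous functions $f$ that decay exponentially at infinity, the sums $\sum_if(y_i)$ converge jointly, in distribution and with all moments. Their limit is the $n\to\infty$ limit of ${\rm tr}f(Y)$. The Born solution of Ref. [8] has the same limit when $4\gamma t/(N+1)\to\tau$.*

Thus the Fokker-Planck solution also describes layers that projectively measure a finite fraction of the modes, provided time is rescaled by Eq. (2). Ladders without a vacancy are known from unweighted matrix products and Dyson Brownian motion [13,14]. In Eq. (5), Born's rule produces the missing rung and fixes the variance of the collective shift $\xi$.

*Entropy at all times.*—From now on, averages refer to the limit in Theorem 2. For $|{\rm Re}\,p|<\min(1,\alpha)$, define

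$$F_\alpha(p)=\int f_\alpha(y)e^{-py}dy=\frac{\pi}{(1-\alpha)p}\Big[\frac1{\sin(\pi p/\alpha)}-\frac{\alpha}{\sin\pi p}\Big].$$

We write $\hat f_\alpha(q)=F_\alpha(iq)$, $q_j=2\pi j/\tau$, and $j(q)=\lfloor\tau q/2\pi\rfloor$.

**Theorem 3.** *For every $\tau>0$,*

$$\langle S_\alpha\rangle=\frac1\tau\sum_{j\in\mathbb Z}\hat f_\alpha(q_j)\,e^{-\tau q_j^2}\frac{\sinh\pi q_j}{\pi q_j}-\frac1\pi\int_0^\infty\hat f_\alpha(q)\,e^{-[2j(q)+1]\pi q}dq. \tag{6}$$

*As $\tau\to0$,*

$$\langle S_\alpha\rangle=\frac{\pi^2}{6\tau}\Big(1+\frac1\alpha\Big)-c_\alpha+O(e^{-2\pi^2/\tau}),\qquad c_\alpha=\ln2\pi+\frac{\alpha\ln\alpha-2\ln\Gamma(\frac{1+\alpha}2)}{1-\alpha}. \tag{7}$$

*As $\tau\to\infty$, for $\alpha>\frac12$,*

$$\langle S_\alpha\rangle\sim\frac{4F_\alpha(1/2)}{\pi\sqrt{\pi\tau}}\,e^{-\tau/4}. \tag{8}$$

The $1/\tau$ term agrees with Ref. [8]. The only correction at any power of $\tau$ is the universal constant. In particular, $c_2=\ln(\pi^2/8)$ and $c_1=\ln2\pi-1-\gamma_{\rm E}$, with $\gamma_{\rm E}$ Euler's constant. At long times, $\langle S_1\rangle\sim8e^{-\tau/4}/\sqrt{\pi\tau}$.

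Reference [8] identifies the decay rate of the mean entropy with the Lyapunov rate, which would give $e^{-\tau}$. That rate describes typical trajectories. The mean is dominated by rare trajectories, as is known for a single qubit [15]. For the continuous model at any fixed $N$, we find $\langle S_\alpha\rangle\propto t^{-1/2}e^{-\gamma t/(N+1)}$. The mean purification time is therefore $(N+1)/\gamma$, four times the value in Ref. [8].

*Universal entropy fluctuations.*—The limiting ensemble also gives the full short-time distribution.

**Theorem 4.** *As $\tau\to0$, $S_\alpha-\langle S_\alpha\rangle$ converges in distribution, and with all moments, to a centered Gaussian of variance*

$$V_\alpha=\frac1{2\pi^2}\int_0^\infty q\,(1-e^{-2\pi q})\,\hat f_\alpha(q)^2dq. \tag{9}$$

This is the variance predicted in Ref. [8], where $V_2=10\ln2-6\ln\pi$ was evaluated. The same kernel occurs in mesoscopic Dyson Brownian motion [16]. Together with Theorem 2, Eq. (9) establishes universal entropy fluctuations for every protocol (1), including projective measurements.

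*Majorana fermions.*—For $2N$ Majorana operators, we take Haar-random ${\rm SO}(2N)$ rotations and $\sigma_i=i\psi_{2i-1}\psi_{2i}$ in Eq. (1). This is class D. The spectrum consists of pairs $\pm y_i$, and we count each pair once.

**Theorem 5.** *Theorem 2 holds in class D for even test functions, with $\kappa=2v/[N(1-v)]$ and $Y=\tau L+\sqrt\tau H$. Here $L={\rm diag}(\frac12,\frac32,\dots,n-\frac12)\otimes\sigma_y$, and $H$ is imaginary antisymmetric with Gaussian entries of unit variance. The matching Fokker-Planck time is $\tau=16\gamma t/(2N-1)$. Theorem 4 holds with variance $V_\alpha/2$, and*

$$\langle S_\alpha\rangle=\frac1{2\tau}\sum_{j\in\mathbb Z}(-1)^j\hat f_\alpha(q_j)e^{-\tau q_j^2/2}\frac{\sinh\pi q_j}{\pi q_j}+\frac1{4\pi}\int_0^\infty(-e^{-\pi q})^{j(q)}(1-e^{-\pi q})\hat f_\alpha(q)\,dq. \tag{10}$$

At short times, Eq. (10) equals $\pi^2(1+1/\alpha)/(12\tau)+(\ln2-c_\alpha)/4$ up to exponentially small terms. At long times, for $\alpha>\frac12$, it behaves as $4F_\alpha(1/2)e^{-\tau/8}/(\pi\sqrt{2\pi\tau})$.

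For one projective measurement per layer, both classes give $\langle S_1\rangle\simeq\pi^2N^2/(12t)$ at small $\tau$. This supplies the coefficient of the $N^2$ law of Ref. [5]. The constant terms distinguish the two classes.

*Discussion.*—We have shown that a single parameter governs Born-rule purification at any measurement strength, and we have computed the resulting entropy. Our short-time statements take $N\to\infty$ before $\tau\to0$. We have not treated forced measurements, spatially local unitaries, or classes AI and BDI. In the last two classes, the determinantal formula for spherical functions is unavailable.

---

# Supplemental Material

Section I proves the exact formulas. Section II estimates the effect of one layer, and Sec. III deduces universality. Section IV computes the entropy and its fluctuations. Section V treats Majorana fermions. The constants $c,C>0$ are independent of $N$.

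## I. Exact solution

### A. Proof of Theorem 1

For a positive matrix $X$, let the pivot $d_j(X)$ be the ratio of its $j$th and $(j-1)$th leading principal minors. We use the Gelfand-Naimark formula and the product formula for spherical functions [17]:

$$\varphi_\ell(X)=\int dU\prod_jd_j(UXU^\dagger)^{\lambda_j},\qquad \ell_j=\lambda_j+N-j, \tag{S1}$$

$$\int dU\,\varphi_\ell(BUXU^\dagger B^\dagger)=\varphi_\ell(BB^\dagger)\,\varphi_\ell(X). \tag{S2}$$

In particular, $\varphi_\ell$ is entire and symmetric in $\ell$, convex for real $\ell$, and satisfies $|\varphi_\ell|\le\varphi_{{\rm Re}\,\ell}$.

We have $1+m_i\sigma_i=(1-m_i)x_i^{n_i}$. The state is therefore proportional to the second quantization of $X$, where $X$ starts at $1$ and each layer acts by $X\to BUXU^\dagger B$ with $B={\rm diag}(\sqrt{x_i})$. The eigenvalues of $X$ are $e^{y_i}$. Relative to uniform signs, a record has Born weight

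$$2^{-N}\det(1+X)\prod_{\rm layers}\prod_i(1-m_i).$$

Next, $\det(1+X)=\sum_k\binom Nk\varphi_\ell(X)$, where the $k$th term has $\lambda=(1^k,0^h)$. Its exponents are $\ell_a=h+a$ with $a\in\mathcal L_k$. We call this term sector $k$, and we label the rows by $a$ in decreasing order.

Multiplying $\det[e^{\ell_ay_i}]$ by $\sum_ie^{py_i}$ shifts one exponent by $p$, summed over the choice of exponent. Hence

$$\varphi_\ell\prod_b\sum_ie^{p_by_i}=\sum_{a_1,\dots,a_r}R_k(u)\,\varphi_{\ell+u}.$$

Averaging layer by layer with Eq. (S2) proves Eq. (3). ∎

### B. Projective measurements

Let $n_0$ of the $x_i$ tend to $0$ and $n_1$ tend to $\infty$, with the rest equal to $1$. For the shifts allowed in Eq. (4), the weighted determinant survives only if the exponents $0,\dots,n_0-1$ and $N-n_1+1,\dots,N$ are present and unshifted.

The remaining minor is proportional to the Vandermonde determinant of the other exponents $\ell'$. Dividing by the full Vandermonde determinant leaves a constant times $\prod_{\ell'}[(\ell')_{n_0}(N-\ell')_{n_1}]^{-1}$. At $u=0$, the result must be the probability of finding $n_1$ of the $k$ particles in $n$ modes, which is hypergeometric. This gives Eq. (4).

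### C. The Gaussian ensemble

Replace $L$ in Eq. (5) by ${\rm diag}(\mathcal L_k)$. By the Harish-Chandra integral [17], symmetric functions of the eigenvalues can be averaged with the signed weight $\Delta(y)\mathcal N(y)/\Delta(\tau a)$. Here $\mathcal N$ is the Gaussian density with mean $(\tau a)_{a\in\mathcal L_k}$ and covariance $\Sigma=\tau(1+\mathbf 1\mathbf 1^{\rm T})$.

The polynomial $\Delta$ is harmonic and translation invariant, so its average under any Gaussian of covariance $\Sigma$ is its value at the mean. Completing the square gives

$$\Big\langle\prod_b{\rm tr}\,e^{p_bY}\Big\rangle=\sum_{a_1,\dots,a_r}R_k(u)e^{\tau Q(u)},\qquad Q(u)=\sum_a\Big(au_a+\frac{u_a^2}2\Big)+\frac12\Big(\sum_au_a\Big)^2. \tag{S3}$$

With $\tau=4\gamma t/(N+1)$, the Born solution of Ref. [8] is proportional to

$$\Delta(y)\,e^{-y^{\rm T}\Sigma^{-1}y/2}\prod_i\cosh\frac{y_i}2\prod_{i<j}\sinh\frac{y_i-y_j}2 .$$

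The hyperbolic factors are proportional to $\sum_k\det[e^{(\ell_a-N/2)y_i}]$. Completing the square in term $k$ gives the mean $\tau a$ and a total weight proportional to $\binom Nk$. The solution is thus a binomial mixture of the ensembles above. It obeys Eq. (3) with $\prod\Lambda_k$ replaced by $e^{\tau Q}$.

## II. A single layer

Put $K=\lceil\ln^2N\rceil$. Call $u$ *inward* if $0\le-{\rm sgn}(a)\,{\rm Re}\,u_a\le\frac12$ for all $a$.

**Lemma.** *Fix $r$ and a bound on the $|p_b|$. Suppose $g_i<1$, $v\le v_*$, $|k-N/2|\le N^{0.6}$, $|a_b|\le K$, and $u=\sum_bp_be_{a_b}$ is inward. Then, uniformly as $N\to\infty$,*

$$\Lambda_k(u)=1+\kappa\Big[Q(u)+o(1)\sum_b|a_b|\Big]. \tag{S4}$$

### A. Conservation of probability

Let $\mathbb E_0$ average over Haar $U$ and uniform signs. Set $M=U{\rm diag}(m)U^\dagger$ and $X=(1+M)/(1-M)$. For a set $S$ of labels, let $J_S$ be diagonal with entries $+1$ on $S$ and $-1$ elsewhere. Define

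$$W_S=\det(1+MJ_S)=\det(1-M)\det X_S=\Big\langle\Psi_S\Big|\prod_i(1+m_i\sigma_i)\Big|\Psi_S\Big\rangle .$$

Here $X_S$ is the principal submatrix, and $\Psi_S$ is the rotated Fock state that occupies $S$. The sign average of $W_S$ is $1$ for every $U$.

We omit the subscript when $S=\{a>0\}$, and write $\Pi_\pm=(1\pm J)/2$. Then $\mathbb E=\mathbb E_0[W\,\cdot\,]$ is a probability average, and Eq. (S1) gives

$$\Lambda_k(u)=\mathbb E\prod_ad_a^{u_a}. \tag{S5}$$

Two bounds control rare events. First, for inward $u$,

$$W\prod_a|d_a^{u_a}|\le\max_SW_S, \tag{S6}$$

where $S$ differs from $\{a>0\}$ only at shifted labels. Indeed, the left side is log-linear in $\lambda\in[0,1]^N$, so it is largest at a vertex. At a vertex, $\prod_{a\in S}d_a\le\det X_S$. This holds because a pivot is a conditional variance, and dropping conditioning variables increases it.

Second, expanding in the signs gives

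$$\mathbb E_sW_S^2=\sum_I\Big(\prod_{i\in I}g_i^2\Big)\Big\langle\prod_{i\in I}\sigma_i\Big\rangle^2\le2^N\sum_{\mathbf n}|\langle\mathbf n|\Psi_S\rangle|^4 .$$

By Schur orthogonality, the Haar mean of each nonzero fourth power is the inverse dimension of the representation with highest weight $(2^{|S|})$. For $|S|=k'$, that dimension is $\binom N{k'}^2(N+1)/[(k'+1)(N-k'+1)]$. For all sets used below, it follows that

$$\mathbb E_0W_S^2\le e^{CN^{0.2}}. \tag{S7}$$

By Cauchy-Schwarz, an event of $\mathbb E_0$-probability $e^{-cN^{1/3}}$ stays that small, with a smaller $c$, under each weight $W_S$. We call such terms *negligible*. They are much smaller than $\kappa$ if $v>N^{-6}$. If $v\le N^{-6}$, then $\|M\|\le N^{-5/2}$, and we discard no events at all.

The Hermitian matrix

$$T=(1+MJ)^{-1}M=M-M(J+M)^{-1}M$$

gives all ratios of weights through $W_S/W=\det[1+T(J_S-J)]$. Flipping one or two labels and using $\mathbb E_0W_S=1$ yields

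$$\mathbb E\,T_{aa}=0,\qquad \mathbb E\,T_{aa}T_{bb}=\mathbb E|T_{ab}|^2\quad(a\ne b). \tag{S8}$$

These identities remain true up to negligible terms when we remove the exceptional events below.

### B. Exceptional events

Let $\Omega$ be the event that $\Pi_\pm(1\pm M)\Pi_\pm\ge c\,\Pi_\pm$ for both signs. We show that its complement has $\mathbb E_0$-probability at most $e^{-cN}$.

Put $g_*^2=(1+v_*)/2$. At most a fraction $2v_*/(1+v_*)<1$ of the modes have $g_i>g_*$. Let $V$ be the spectral subspace of $M$ below $-g_*$. By Hoeffding's inequality, $\dim V\le(\frac12-\delta)N$ for some $\delta>0$, except with probability $e^{-cN}$.

For a unit vector $x\in V$ fixed in the eigenbasis of $M$, $|\Pi_-x|^2$ has the ${\rm Beta}(h,k)$ law. Thus $|\Pi_-x|\le2\epsilon$ has probability at most $2^N(2\epsilon)^{2h}$. The unit sphere of $V$ has an $\epsilon$-net of at most $(3/\epsilon)^{(1-2\delta)N}$ points. For small fixed $\epsilon$, a union bound gives $|\Pi_-x|\ge\epsilon$ on the whole sphere, except with probability $e^{-cN}$.

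A unit vector in the range of $\Pi_+$ then has weight at most $1-\epsilon^2$ in $V$. Hence $\Pi_+(1+M)\Pi_+\ge(1-g_*)\epsilon^2\Pi_+$. The other block is treated in the same way.

On $\Omega$, the Hermitian part of $1+\zeta MJ$ is at least $c$ for $0\le\zeta\le1$. Therefore

$$\|(1+\zeta MJ)^{-1}\|\le C. \tag{S9}$$

We next show that, outside a negligible event,

$$\theta\equiv\max_{|a|,|b|\le K}|T_{ab}|\le CN^{-1/3}. \tag{S10}$$

In the second expression for $T$, replace $1/x$ by a smooth compactly supported function equal to $1/x$ on $c\le|x|\le2$. The resulting $\tilde T$ equals $T$ on $\Omega$. By Fourier expansion and Duhamel's formula, it is a Lipschitz function of $M$ in both the trace and Hilbert-Schmidt norms.

We use two standard inequalities.

- A $C$-Lipschitz function on ${\rm U}(N)$ or ${\rm SO}(2N)$ deviates from its mean by $x$ with probability at most $2e^{-cNx^2}$ [18].
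- The same bound holds for a function of $N$ independent signs that changes by at most $C/N$ when one sign flips [19].

The first puts $\tilde T_{ab}$ within $N^{-1/3}$ of its Haar mean. By invariance under ${\rm U}(k)\times{\rm U}(h)$, that mean is $\delta_{ab}$ times a normalized block trace. A sign flip is a rank-one change of $M$, so the second inequality applies to this trace.

Thus $T_{ab}=\delta_{ab}t_\pm+O(N^{-1/3})$ outside a negligible event, with deterministic $t_\pm$. The first identity in Eq. (S8) forces $t_\pm=O(N^{-1/3})$. This proves Eq. (S10).

### C. Covariances

From here on, $\mathbb E$ is restricted to $\Omega$. We claim that

$$\mathbb E\,{\rm tr}\,T^2=\frac{Nv}{1-v}[1+o(1)],\qquad \mathbb E\,{\rm tr}\,JT^2=o(Nv),\qquad \mathbb E\,{\rm tr}\,JTJT=o(Nv). \tag{S11}$$

To prove this uniformly, it suffices to consider sequences along which the empirical distribution of the $g_i$ converges. There are two cases.

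**Case 1: $v$ has a positive limit.** By Eq. (S9), $T$ is within $C(1-\zeta)$ in norm of

$$T_\zeta=\sum_{n\ge0}(-\zeta)^nw_n,\qquad w_n=M(JM)^n,$$

and this series converges in norm for $\zeta<1$. Normalized traces of polynomials in $M$ and $J$ concentrate by the two inequalities above. By Eq. (S7), their limits under $\mathbb E$ and $\mathbb E_0$ agree.

Under $\mathbb E_0$, $M$ and $J$ are asymptotically free [20]. This means that the limiting normalized trace $\phi$ vanishes on alternating products of centered polynomials in the two matrices. Here $\phi(M)=\phi(J)=0$, $\phi(M^2)=v$, and $J^2=1$. Repeatedly splitting the central factor $M^2$ into $v$ and a centered part gives

$$\phi(w_nw_{n'})=\delta_{nn'}v^{n+1},\qquad \phi(Jw_nw_{n'})=\phi(Jw_nJw_{n'})=0 .$$

Summing the series and letting $\zeta\to1$ proves Eq. (S11).

**Case 2: $v\to0$.** Work in the eigenbasis of $M$. The marginal law of $U$ under the weight $W$ is Haar, so $\mathbb E|J_{ij}|^2\le C/N+C\delta_{ij}N^{-0.8}$. Consequently,

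$$\mathbb E\|T-M\|_{\rm HS}^2\le C\,\mathbb E\|MJM\|^2_{\rm HS}=C\sum_{i,j}g_i^2g_j^2\,\mathbb E|J_{ij}|^2=o(Nv).$$

We may therefore replace $T$ by $M$. We have ${\rm tr}M^2=Nv$ and $\mathbb E\,{\rm tr}JM^2=\sum_ig_i^2\,\mathbb EJ_{ii}=o(Nv)$.

For $i\ne j$, the Born mean of $m_im_j$ at fixed $U$ is $g_i^2g_j^2\langle\sigma_i\sigma_j\rangle$. Hence the mean of ${\rm tr}JMJM=\sum m_im_j|J_{ij}|^2$ is $O(Nv^2+N^{0.2}v)=o(Nv)$. This proves Eq. (S11).

It follows that each of the four blocks of $T$ has mean squared Hilbert-Schmidt norm $[1+o(1)]Nv/[4(1-v)]$. The law of $T$ on $\Omega$ is invariant under ${\rm U}(k)\times{\rm U}(h)$. For $a\ne b$ in the same block, this gives

$$\mathbb ET_{aa}^2=\mathbb ET_{aa}T_{bb}+\mathbb E|T_{ab}|^2 .$$

Combining these facts with Eq. (S8), we obtain

$$\mathbb E|T_{ab}|^2=\frac\kappa4[1+o(1)]\quad(a\ne b),\qquad \mathbb ET_{aa}T_{bb}=\frac\kappa4[1+\delta_{ab}+o(1)]. \tag{S12}$$

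### D. Expansion of the pivots

Let $\varepsilon={\rm sgn}\,a$. The formula for $W_S/W$ shows that $d_a^{-\varepsilon}$ is the last pivot of $1-2\varepsilon T$ restricted to the labels $\varepsilon,2\varepsilon,\dots,a$. On the event (S10), therefore,

$$\ln d_a=2T_{aa}+2\varepsilon T_{aa}^2+4\varepsilon\sum_{0<\varepsilon b<|a|}|T_{ab}|^2+O(K^2\theta^3). \tag{S13}$$

Equations (S10) and (S12) give $\mathbb E\theta^3\le CN^{-1/3}K^2\kappa$ on this event, so all cubic remainders are $o(\kappa)$. Equations (S8) and (S12) then yield

$$\mathbb E\ln d_a=\kappa a[1+o(1)],\qquad \mathbb E\ln d_a\ln d_b=\kappa[1+\delta_{ab}+o(1)] .$$

Expand Eq. (S5) to second order in the $\ln d_a$. The exceptional event is negligible by Eq. (S6). This proves the Lemma. ∎

## III. Proof of Theorem 2

At fixed $N$ and $t$, the moments in question are continuous in the strengths $g_i\in[0,1]$. Indeed, the unnormalized state is continuous, and each statistic is a bounded continuous function of the normalized state. We may therefore assume $g_i<1$.

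The sectors $|k-N/2|>N^{0.6}$ have total probability $O(e^{-cN^{0.2}})$. Since each statistic is $O(N)$, we discard them.

### A. Gaussian test functions

Let $f_1,\dots,f_r$ be Gaussians, and write $f_b(y)=\int F_b(p)e^{py}dp/2\pi i$. Insert this into Eq. (3). In each term, move the contours to

$${\rm Re}\,p_b=-\epsilon\,{\rm sgn}\,a_b,\qquad 0<\epsilon\le1/(2r).$$

Then $u$ is inward. We bound the two factors in Eq. (3) separately.

If only label $a$ moves, by $p$, then

$$R_k=\frac a{a+p}\prod_{j=1}^{h+a}\Big(1+\frac pj\Big)\prod_{j=1}^{k-a}\Big(1-\frac pj\Big)\ \longrightarrow\ \frac a{a+p}\,\frac{\sin\pi p}{\pi p} \tag{S14}$$

at fixed $a$ and $p$. With $q={\rm Im}\,p$, we have $|1\pm p/j|\le e^{\pm{\rm Re}\,p/j}(1+4q^2/j^2)^{1/2}$. For an inward shift, the resulting harmonic sums are bounded above uniformly in $a$. Thus $|R_k|\le Ce^{2\pi|q|}$.

If several labels move, we multiply these expressions and include, for each pair, the factor

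$$\frac{(a-a')(a-a'+u_a-u_{a'})}{(a-a'+u_a)(a-a'-u_{a'})}.$$

Its modulus is at most $4(1+|u_a|+|u_{a'}|)$. Hence $R_k(u)$ converges pointwise and satisfies $|R_k(u)|\le C\exp(C\sum_b|{\rm Im}\,p_b|)$.

For the second factor, let $\Lambda^{(a)}=\Lambda_k(-\frac12{\rm sgn}(a)e_a)$. Hölder's inequality in Eq. (S5) gives

$$|\Lambda_k(u)|\le\prod_b(\Lambda^{(a_b)})^{2\epsilon}.$$

For $|a|\le K$, the Lemma applies with $Q=\frac14-\frac{|a|}2$ and gives $\Lambda^{(a)}\le e^{-c\kappa|a|}$.

On each side of zero, $\Lambda^{(a)}$ is nonincreasing in $|a|$. For $a>0$, this holds because the pair $(a,a+\frac12)$ is majorized by $(a-\frac12,a+1)$, and $\varphi_\ell$ is symmetric and convex. The case $a<0$ is the mirror image. Therefore

$$\prod_{\rm layers}|\Lambda_k(u)|\le\exp\Big[-c\epsilon\tau\sum_b\min(|a_b|,K)\Big]. \tag{S15}$$

Terms with some $|a_b|>K$ contribute $O(N^re^{-c\epsilon\tau K})\to0$. The remaining terms have a summable and integrable majorant.

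At fixed $a_b$ and $p_b$, the Lemma and $\kappa\le C/N$ give $\prod\Lambda_k(u)\to e^{\tau Q(u)}$. Dominated convergence now yields

$$\Big\langle\prod_b\sum_if_b(y_i)\Big\rangle\to\sum_{a_1,\dots,a_r\ne0}\int R_\infty(u)\,e^{\tau Q(u)}\prod_b\frac{F_b(p_b)\,dp_b}{2\pi i}. \tag{S16}$$

By Sec. I C, the same argument gives the same limit for $Y$ and for the Fokker-Planck solution.

### B. General test functions

For a unit Gaussian centered at $y_0$, these estimates bound the $L^r$ norm of its statistic by $Ce^{\epsilon|y_0|}$. Summing over integer centers, with $\epsilon<\delta$, bounds the $L^r$ norm of $\sum_ie^{-\delta|y_i|}$ uniformly in $N$.

Any continuous $f=o(e^{-\delta|y|})$ can be approximated by finite sums of Gaussians in the norm $\sup|f|e^{\delta|y|}$. To do so, truncate $f$, convolve it with a narrow Gaussian, and take a Riemann sum. Hölder's inequality then extends the convergence of moments to all such $f$.

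Section IV B shows that the limiting statistics have exponential tails. Their moments determine their law, so convergence in distribution follows. ∎

## IV. Entropy

### A. Proof of Theorem 3

For $r=1$, Eq. (S16) reads

$$\langle S_\alpha\rangle=\sum_{a\ne0}\int_{{\rm Re}\,p=-\epsilon\,{\rm sgn}\,a}\frac{dp}{2\pi i}\,F_\alpha(p)\,\frac{\sin\pi p}{\pi p}\,\frac a{a+p}\,e^{\tau p(p+a)}. \tag{S17}$$

The formula extends from Gaussians to $f_\alpha$ because both sides are continuous in the weighted norm of Sec. III B.

Truncate the sum symmetrically and move each contour to $p=iq$. Write $a/(a+p)=1-p/(a+p)$, which allows us to include $a=0$. Poisson summation of the first term gives the series in Eq. (6). For the second term, use

$$\sum_{a\in\mathbb Z}\frac{e^{ia\vartheta}}{a+iq}=\frac{2\pi e^{q\vartheta}}{i(e^{2\pi q}-1)},\qquad \vartheta=\tau q-2\pi j(q)\in(0,2\pi).$$

After multiplication by $q$, the symmetric partial sums are bounded by a polynomial in $|q|$, so we may integrate term by term. This gives the integral in Eq. (6).

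Setting $j=0$ throughout Eq. (6) costs $O(e^{-2\pi^2/\tau})$. We have $F_\alpha(0)=\pi^2(1+1/\alpha)/6$, and the constant is

$$c_\alpha=\int\frac{f_\alpha(y)\,dy}{y^2+\pi^2}=\frac{I(\alpha)-\alpha I(1)}{1-\alpha},\qquad I(b)=\int\frac{\ln(1+e^{-b|y|})}{y^2+\pi^2}dy .$$

Binet's formula states that

$$\nu(z)\equiv\ln\Gamma(z)-(z-\tfrac12)\ln z+z-\tfrac12\ln2\pi=-\frac1\pi\int_0^\infty\frac{\ln(1-e^{-2\pi zx})}{1+x^2}dx .$$

Together with the duplication formula, it gives

$$I(b)=2[\nu(b/2)-\nu(b)]=\ln2\pi-2\ln\Gamma\big(\tfrac{1+b}2\big)+b\ln\tfrac b2-b .$$

This proves Eq. (7).

For large $\tau$, move the contours in Eq. (S17) to ${\rm Re}\,p=-\frac12{\rm sgn}\,a$. The terms with $|a|\ge2$ total $O(e^{-3\tau/4})$. For $a=\pm1$, the exponent is $-\tau(q^2+\frac14)$, and Laplace's method gives Eq. (8).

The same calculation applies to Eq. (S3) at finite $N$, where $R_k(\mp\frac12e_{\pm1})>0$. It gives the finite-$N$ decay stated in the main text. ∎

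### B. Resolvent bounds

First set $\xi=0$. Let $G=(Y-w)^{-1}$ and $\mu={\rm tr}\,G$, with ${\rm Im}\,w>0$ fixed. A circle denotes subtraction of the mean. Define

$$\omega=w+\tau\langle\mu\rangle,\qquad D=(\tau L-\omega)^{-1}.$$

Gaussian integration by parts gives

$$\langle G\rangle=D+\tau D\langle\mu^\circ G\rangle. \tag{S18}$$

Both $\|D\|^2_{\rm HS}$ and ${\rm Im\,tr}D$ are at most $C(1+1/\tau)$. The Gaussian Poincaré inequality gives

$${\rm Var}\,\mu\le C\tau\,{\rm Im}\langle\mu\rangle,\qquad {\rm Var\,tr}DG\le C(1+\tau).$$

Taking the trace of Eq. (S18) therefore bounds ${\rm Im}\langle\mu\rangle$ by a constant plus a multiple of its square root. So ${\rm Im}\langle\mu\rangle$ is bounded uniformly in $n$ and ${\rm Re}\,w$. For $\tau\le1$ we get

$${\rm Im}\langle\mu\rangle\le C/\tau,\qquad {\rm Var}\,\mu\le C,\qquad \langle\mu\rangle={\rm tr}D+O(1). \tag{S19}$$

Now let $Z={\rm tr}(1+Y^2)^{-1}$. Its mean at fixed $\xi$ is bounded uniformly in $\xi$ and $n$. The function $\sqrt Z$ is $C\sqrt\tau$-Lipschitz in $H$. Gaussian concentration gives $Z$ uniform exponential tails. Since $|{\rm tr}f(Y)|\le CZ$, this supplies the tail bound used in Sec. III B.

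It also bounds all moments of $\tau Z$ for $\tau\le1$. For $\xi=0$ and smooth decaying $f$, the squared gradient of ${\rm tr}f(Y)$ is $\tau\,{\rm tr}f'(Y)^2\le C\tau Z$. The $L^p$ Poincaré inequality then bounds every centered moment of ${\rm tr}f(Y)$ uniformly.

Finally, at fixed $\tau$, we have $|{\rm tr}D|\le C\ln(2+|\omega|)$. Hence $\omega$ stays bounded as $n\to\infty$, and $\langle\mu\rangle$ grows at most logarithmically in $w$. The lattice sum tends to $1/\omega-(\pi/\tau)\cot(\pi\omega/\tau)$. Thus, for $n\to\infty$ and $\tau\le1$,

$$\langle\mu\rangle=i\pi/\tau+O(1),\qquad \omega=w+i\pi+O(\tau), \tag{S20}$$

uniformly in ${\rm Re}\,w$.

### C. Proof of Theorem 4

We use the characteristic-function method of Ref. [21]. All limits take $n\to\infty$ first and then $\tau\to0$. The function $f=f_\alpha$ is analytic and decays exponentially in a strip $|{\rm Im}\,y|\le2\eta$. Hence

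$$S={\rm tr}f(Y)=-\frac1{2\pi i}\oint f(w)\mu(w)\,dw,$$

where the counterclockwise contour consists of the lines ${\rm Im}\,w=\pm2\eta$.

By Eq. (S20) and $\int f'=0$, the statistic ${\rm tr}f'(Y+y_0)$ has bounded moments, uniformly in the real shift $y_0$. Restoring $\xi$ thus changes $S$ by $O(\sqrt\tau)$ in every $L^p$. We keep $\xi=0$.

Let $E=e^{i\lambda S^\circ}$. Integration by parts gives

$$\langle\mu E^\circ\rangle=\tau\langle\mu^\circ E^\circ\,{\rm tr}DG\rangle-i\lambda\tau\langle E\,{\rm tr}[Df'(Y)G]\rangle. \tag{S21}$$

The variance of $\tau\,{\rm tr}D(w)G(w')$ is $O(\tau^2)$. By Eq. (S18), its mean is $\tau\,{\rm tr}D(w)D(w')+o(1)$, a Riemann sum. For ${\rm Im}\,w>0$, its limit is therefore

$$\tau\,{\rm tr}D(w)G(w')\to\begin{cases}0,&{\rm Im}\,w'>0,\\[2pt] \dfrac{2\pi i}{w-w'+2\pi i},&{\rm Im}\,w'<0.\end{cases}$$

These quantities are uniformly bounded in $L^2$ along the contours.

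The first term of Eq. (S21) thus vanishes in the limit. For the second, apply Cauchy's formula to $f'(y)/(y-w)$ on the lines ${\rm Im}\,w'=\pm\eta$. This gives

$$\tau\,{\rm tr}[Df'(Y)G]\to\int\frac{f'(x)\,dx}{(x-w)(x-w-2\pi i)}=-\int_0^\infty\frac{dq}{2\pi}\,iq\,(1-e^{-2\pi q})\hat f(q)e^{iqw}.$$

Integrating against $f(w)$ and adding the conjugate contribution from the lower line yields

$$\partial_\lambda\langle E\rangle=-\lambda V_\alpha\langle E\rangle+o(1),$$

locally uniformly in $\lambda$. Hence $\langle E\rangle\to e^{-\lambda^2V_\alpha/2}$. The moment bounds of Sec. IV B complete the proof. ∎

## V. Majorana fermions

### A. Exact moments

Now $X\in{\rm SO}(2N,\mathbb C)$ has eigenvalues $e^{\pm y_i}$. We use the Nambu basis labeled $N,\dots,1,-1,\dots,-N$, in which $d_{-a}=1/d_a$.

Equations (S1) and (S2) hold with $U\in{\rm SO}(2N)$, the product over $a>0$, and $\ell_a=\lambda_a+a-1$ [17]. The determinant becomes the alternating sum over permutations and even numbers of sign changes. The polynomial $\Delta(\ell)$ becomes $\prod_{a<b}(\ell_b^2-\ell_a^2)$.

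The Born weight is $\prod_i\cosh(y_i/2)$ times a factor $\prod_i(1-m_i^2)^{1/2}$ for each layer. The product of hyperbolic cosines is the average of the two spherical functions with $\lambda=(\pm\frac12,\frac12,\dots,\frac12)$. A reflection exchanges these parity sectors and preserves the law of each layer. For even test functions we may therefore use $\ell_a=a-\frac12$ alone.

Multiplication by $\sum_i(e^{py_i}+e^{-py_i})$ shifts one exponent by $\pm p$. The two signs contribute equally after integration against an even $F(p)$. This gives the contour form of Eq. (3), with one sector and labels $a\ge1$.

The argument of Sec. I C applies with covariance $\tau\cdot1$ and gives

$$Q(u)=\sum_{a\ge1}\big(\ell_au_a+\tfrac12u_a^2\big).$$

The class D solution of Ref. [8] is $\Delta(y)e^{-|y|^2/2\tau}$ times the sum of the two alternating sums. It is therefore the eigenvalue law of $Y$ with $n=N$.

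### B. A single layer

The matrix $M$ now has eigenvalues $\pm m_i$. Each set $S$ contains one label from each pair $\pm a$, and $W_S=\det(1+MJ_S)^{1/2}$. The proof of the Lemma changes as follows.

1. Equation (S6) follows from the square root of the same pivot inequality, with $\lambda\in[-\frac12,\frac12]^N$.
2. The representation in Eq. (S7) has dimension $\frac12\binom{2N}N$. Thus $\mathbb E_0W_S^2\le4^N/\binom{2N}N\le2\sqrt N$.
3. In the net argument, $\dim V\le(1-\delta)N$ holds deterministically. A vector in $V$ has orthogonal real and imaginary parts of equal length, so $|\Pi_-x|^2$ has the ${\rm Beta}(N-1,N-1)$ law. The union bound again applies.
4. The invariance group is ${\rm U}(N)$, and a sign flip has rank two. Equation (S10) follows as before.
5. Equation (S11) holds with $N$ replaced by $2N$. Case 1 uses asymptotic freeness for orthogonal matrices [20]. Case 2 is unchanged because $J_{i,-i}=0$.

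Particle-hole symmetry gives $T_{-a,-b}=-T_{ba}$ and $T_{a,-b}=-T_{b,-a}$. Flipping one or two physical modes gives, respectively,

$$\frac{W_S}W=1-2T_{aa},\qquad \frac{W_S}W=(1-2T_{aa})(1-2T_{bb})-4|T_{ab}|^2+4|T_{a,-b}|^2 .$$

For distinct $a,b>0$, Eq. (S8) thus becomes

$$\mathbb ET_{aa}=0,\qquad \mathbb ET_{aa}T_{bb}=\mathbb E|T_{ab}|^2-\mathbb E|T_{a,-b}|^2 .$$

By the block norms and invariance, both terms on the right equal $\frac\kappa4[1+o(1)]$, where $\kappa=2v/[N(1-v)]$. Hence $\mathbb ET_{aa}T_{bb}=\frac\kappa4[\delta_{ab}+o(1)]$ for all $a,b>0$.

Equation (S13) now gives $\ln d_a$ the mean $\kappa(a-\frac12)$ and the covariance $\kappa\delta_{ab}$, with the same errors as before. This proves the Lemma for the new $Q$.

### C. Scaling limit and entropy

Equation (S14) is replaced by

$$R=\frac{2\ell_a}{2\ell_a+p}\prod_{j=1}^{N+a-1}\Big(1+\frac pj\Big)\prod_{j=1}^{N-a}\Big(1-\frac pj\Big).$$

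The additional pair factors contain $\ell_a+\ell_{a'}\ge2$ in place of $a-a'$ and obey the same bound. Also, $Q(-e_a/2)=\frac38-\frac a2\le-\frac a8$. Section III therefore applies with symmetrized Gaussians. It gives

$$\langle S_\alpha\rangle=\sum_{\ell=1/2,3/2,\dots}\int_{{\rm Re}\,p=-\epsilon}\frac{dp}{2\pi i}F_\alpha(p)\frac{\sin\pi p}{\pi p}\frac{2\ell}{2\ell+p}e^{\tau(\ell p+p^2/2)}.$$

Symmetrize in $\ell$ and proceed as in Sec. IV A, using

$$\sum_{\ell\in\mathbb Z+1/2}\frac{e^{i\ell\vartheta}}{\ell+iq/2}=\frac{2\pi i\,e^{q\vartheta/2}}{e^{\pi q}+1}\qquad(0<\vartheta<2\pi).$$

This sum is antiperiodic in $\vartheta$, and we obtain Eq. (10). The short-time constant uses $\pi^{-1}\int_0^\infty\hat f_\alpha\,dq=\ln2$. The long-time form comes from the saddle at $\ell=\frac12$, $p=-\frac12$.

For the fluctuations, integration by parts adds $-\tau D\langle G^{\rm T}G\rangle$ to Eq. (S18). Here $G^{\rm T}G=[G(-w)-G(w)]/2w$. For $\tau\le1$, the trace $\tau\,{\rm tr}DG^{\rm T}G$ has mean $O(\sqrt{\tau\,{\rm Im}\langle\mu\rangle})$ and standard deviation $O(\tau)$. It therefore preserves the bounds of Sec. IV B and adds only $o(1)$ to Eq. (S21).

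The lattice sum is now $(\pi/\tau)\tan(\pi\omega/\tau)$, so Eq. (S20) is unchanged. For $S=\frac12{\rm tr}f(Y)$, the last term of Eq. (S21) is also unchanged, because $f'(Y)$ is antisymmetric. The remaining factor $\frac12$ in the contour integral for $S$ halves the variance. This proves Theorem 5. ∎
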